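\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\nil}{\langle\,\rangle}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\lh}[1]{\lvert #1\rvert}
\newcommand{\imp}{\rightarrow}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\HAw}{\mathrm{HA}^{\omega}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\BID}{\mathrm{BI_D}}
\newcommand{\BIM}{\mathrm{BI_M}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\Path}{\mathit{Path}}
\newcommand{\Ty}{\mathit{Ty}}
\newcommand{\Op}{\mathcal{A}}
\newcommand{\el}{\mathrel{\varepsilon}}
\newcommand{\nel}{\mathrel{\overline{\varepsilon}}}
\newcommand{\rz}{\mathrel{\mathbf{r}}}
\newcommand{\rt}{\mathrel{\mathbf{rt}}}
\newcommand{\ix}{\mathsf{ix}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\fin}{\mathsf{fin}}
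\newcommand{\eq}{\mathsf{eq}}
\newcommand{\num}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\numberwithin{equation}{section}

\title{Bar induction in constructive set theory\\ as a rule and as an axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van den Berg and Moerdijk (2012) derived the rule of bar induction for
certain proper extensions of constructive Zermelo--Fraenkel set theory
($\CZF$). They also showed that $\CZF$ cannot prove the hypothesis on which
their sheaf model depends. We show that the rule holds for $\CZF$ itself, and
for its extensions by countable choice, dependent choice, the presentation
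axiom or Markov's principle. In fact, every provably total relation from the
Baire space to the natural numbers is witnessed by a primitive recursive
neighbourhood function whose domain provably admits bar induction for all
formulas. Following Kawai's treatment of $\HAw$, we use a dialogue
interpretation in which well-foundedness is carried by a predicate, so that
well-founded trees need not form a set. We also determine the strength of bar
induction as an axiom schema: $\CZF$ with decidable or monotone bar induction,
with or without continuous choice, has exactly the $\Pi^0_2$ theorems of
$\ID_2$.
\end{abstract}

\section{Introduction}\label{sec:Intro}
Brouwer \cite{Brouwer} argued for bar induction by analysing what a proof of a
statement about all infinite sequences could look like. For a formal system
$T$, one can take this literally and ask whether the following holds. We call
it the \emph{bar theorem for $T$}.
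\begin{quote}
If $T$ proves $\forall\alpha\in\Baire\,\exists n\in\N\,\varphi(\alpha,n)$,
then, provably in $T$, a suitable $n$ is computed from $\alpha$ by a
neighbourhood function whose domain admits bar induction.
\end{quote}
It implies that $T$ is closed under the rule of monotone bar induction and
under the continuity rule.

Rules of this kind are known for arithmetic in finite types $\HAw$ (Howard
\cite{Howard}, Kawai \cite{Kawai}), and for impredicative systems such as
higher order arithmetic and $\mathrm{IZF}$ (Hayashi
\cite{Hayashi80,Hayashi82}). Aczel's $\CZF$, the standard predicative set
theory, was studied by van den Berg and Moerdijk \cite{BM}. They obtained the
fan rule for $\CZF$. However, they obtained the rule of bar induction only for
extensions which prove the set compactness theorem and are stable under
sheaves, such as the extension by W-types and the axiom of multiple choice
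\cite{BMamc}. Their proof needs formal Baire space to have a set presentation,
and they show that $\CZF$ does not prove this \cite[Appendix A]{BM}. The case
of $\CZF$ was thus left unsettled.

We prove the bar theorem for $\CZF$, and for its extensions by the usual
constructive choice principles and Markov's principle (Theorem
\ref{thm:Bar}). The resulting rule of bar induction applies to arbitrary
formulas and allows parameters from the Baire space (Theorem \ref{thm:Rule}).

We also treat the corresponding axiom. Rathjen \cite{RathjenBrouwer} showed
that continuous choice and the fan theorem add no $\Pi^0_2$ theorems to
$\CZF$, which has the strength of the theory $\ID_1$ of non-iterated inductive
definitions. In contrast, decidable bar induction proves the $1$-consistency
of $\CZF$ \cite{RathjenNote}. His model of bar induction uses the regular
extension axiom, which is much stronger, and as far as we know the exact
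strength has not been determined. We show that the schema adds exactly one
level of inductive definitions (Theorem \ref{thm:Strength}).

Our method comes from Kawai \cite{Kawai}, who builds on the dialogue trees of
Escard\'o \cite{Escardo}. Kawai adjoins an indeterminate $\Omega\colon\N\to\N$
and interprets it twice: as an actual sequence, and as an oracle which is
known through finite sequences. The natural target of the second
interpretation is a type of well-founded trees, which $\HAw$ lacks. He does
without that type by extracting a neighbourhood function and verifying its
induction principle separately, through a predicate. The obstacle in $\CZF$ is
of the same kind, since well-founded trees form only a class, and we remove it
in the same way. The neighbourhood function comes from realizability with
truth, relative to an actual sequence. Its induction principle comes from a
dialogue interpretation whose truth values are classes. Such truth values are
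too large to validate bounded separation directly, so we first replace sets by
numerical codes, using a classical inductive definition relative to $\Omega$.

\begin{remark}
Several ingredients are due to others. Realizability with truth for set theory
is due to Rathjen \cite{RathjenTruth}; we use the version of Frittaion, Nemoto
and Rathjen \cite{FNR}. The coding of sets is Aczel's interpretation
\cite{Aczel78,Aczel82}, read in an inductively defined type structure as in
\cite{GR}. The treatment of the inductive predicate in Section
\ref{sec:NonStd} is a variant of Buchholz's reduction of classical to
intuitionistic inductive definitions \cite[Chapter IV]{BFPS}, to which we add
oracle queries. The realizers in Section \ref{sec:Strength} follow Kleene
\cite{KV}. A related comparison of classical and intuitionistic
well-foundedness, for higher order arithmetic, is due to Berardi
\cite{Berardi}.
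\end{remark}

\paragraph{Organisation}
Section \ref{sec:Systems} describes the formal systems, and Section
\ref{sec:Statement} states the bar theorem for $\CZF$. Section
\ref{sec:NonStd} gives the dialogue interpretation, and Section
\ref{sec:Proof} deduces the theorem. Section \ref{sec:Applications} contains
the derived rules and the strength of the axiom.

\section{Constructive set theory and inductive definitions}\label{sec:Systems}
The theory $\CZF$ is based on intuitionistic logic. Its axioms are
Extensionality, Pairing, Union, Infinity, Bounded Separation, Strong
Collection, Subset Collection and Set Induction; see \cite{AR}. We include a
constant $\N$ for the set of natural numbers. A \emph{predicate}, or
\emph{class}, is an arbitrary formula, possibly with parameters. $\CZF$ proves
induction on $\N$ for all predicates, and it proves that $\Baire$ is a set. It
also admits inductive definitions of classes \cite{AR}: for each class $\Phi$
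of pairs $(X,x)$, where $X$ is a set, there is a least class $C$ such that
$(X,x)\in\Phi$ and $X\subseteq C$ imply $x\in C$.

Besides countable choice and dependent choice, we consider three principles.
\begin{description}
\item[RDC.] If $\forall x[\psi(x)\imp\exists y(\psi(y)\wedge\varphi(x,y))]$
and $\psi(x_0)$, then there is a function $f$ on $\N$ with $f(0)=x_0$ and
$\varphi(f(n),f(n+1))$ for all $n$.
\item[PAx.] Every set is a surjective image of a set $B$ such that every
$B$-indexed family of inhabited sets has a choice function.
\item[MP.] $\neg\neg\exists n\in\N\,\varphi(n)\imp\exists n\in\N\,\varphi(n)$
whenever $\varphi$ is decidable on $\N$.
\end{description}
Throughout, $T$ denotes $\CZF$ together with any selection, possibly empty, of
these five principles. Since RDC implies countable and dependent choice, each
$T$ is contained in $\CZF^{*}:=\CZF+\mathrm{RDC}+\mathrm{PAx}+\mathrm{MP}$.

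The classical theory $\ID_1(\Omega)$ extends Peano arithmetic, formulated with
all primitive recursive functions, by two predicate symbols $G$ and $I$. The
symbol $G$ stands for the graph of an indeterminate function $\Omega$, and has
the axiom $\forall i\,\exists!j\,G(i,j)$. A formula is \emph{positive} if it
is built by $\wedge,\vee,\forall,\exists$ from formulas $s=t$, $G(s,t)$ and
$I(y)$, where $y$ is a variable. The axioms for $I$ are
\begin{gather}
\forall x\,[\Op(I,x)\imp I(x)],\label{eq:Closure}\\
\forall x\,[\Op(\theta,x)\imp\theta(x)]\imp\forall x\,[I(x)\imp\theta(x)],
\label{eq:Least}
\end{gather}
where $\Op(I,x)$ is a fixed positive formula with only $x$ free. Both
\eqref{eq:Least} and induction on numbers are assumed for all formulas. The
choice of $\Op$ is arbitrary until Section \ref{sec:Trees}. The negations of
$s=t$ and $G(s,t)$ are equivalent to positive formulas. Hence, by tagging,
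this format covers every finite simultaneous positive induction whose side
conditions are arithmetical in $\Omega$.

The classical theory $\ID_2$ has no $\Omega$, but has two levels of inductive
predicates. Operators of the first level are arithmetical. Operators of the
second level may use first level predicates in any position. All induction
schemas apply to the full language; see \cite{BFPS}.

\begin{notations*}
We follow \cite{Kawai}. The letters $i,j,k,m,n$ normally range over $\N$, the
letters $\alpha,\beta,\gamma,\xi$ over $\Baire$, and $a,b,c$ over the set
$\N^{*}$ of finite sequences, coded bijectively by numbers. We write $\nil$
for the empty sequence, $\lh a$ for length, $a_i$ for entries, $a*b$ for
concatenation, and $a\sqsubseteq b$ if $a$ is an initial segment of $b$. The
sequence $\overline\alpha n$ consists of the first $n$ values of $\alpha$. In
arithmetic, primitive recursive predicates are written as equations.
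\end{notations*}

\section{Bar theorem for $\CZF$}\label{sec:Statement}
The definitions and lemmas of this section are read in $\CZF$.

\begin{definition}
A predicate $P$ on $\N^{*}$ is a \emph{bar} if
$\forall\alpha\exists n\,P(\overline\alpha n)$. Put
\[
P^{\uparrow}(a)\equiv\exists b\sqsubseteq a\,P(b),\qquad
\Ind(Q)\equiv\forall a\,[\forall n\,Q(a*\seq n)\imp Q(a)].
\]
We call $P$ \emph{monotone} if $P^{\uparrow}\subseteq P$, and $Q$
\emph{inductive} if $\Ind(Q)$. We say that $P$ \emph{admits induction} if
\[
P\subseteq Q\wedge\Ind(Q)\imp Q(\nil)
\]
for every predicate $Q$. This is understood as a schema in $Q$.
\end{definition}

\begin{definition}
For $\gamma\colon\N^{*}\to\N$, put $S_\gamma(a)\equiv\gamma(a)>0$. We call
$\gamma$ a \emph{neighbourhood function} if $S_\gamma$ is a bar and
$\gamma(a*b)=\gamma(a)$ whenever $\gamma(a)>0$. It \emph{witnesses} a formula
$\varphi(\alpha,n)$ if
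\[
\forall\alpha\,\forall k\,\forall n\,
[\gamma(\overline\alpha k)=n+1\imp\varphi(\alpha,n)].
\]
\end{definition}

The next lemma is standard; parts 1 and 2 are used in the same way in
\cite{Kawai}.

\begin{lemma}\label{lem:Basic}
\leavevmode
\begin{enumerate}
\item If $Q$ is inductive and $Q(a*b)$ for all $b$ of length $k$, then $Q(a)$.
\item If $\gamma$ witnesses $P(\overline\alpha n)$ and $S_\gamma$ admits
induction, then so does $P^{\uparrow}$.
\item If $P^{\uparrow}$ admits induction and $P$ is monotone or decidable,
then $P$ admits induction.
\item If $P$ admits induction, then $P$ is a bar.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Use induction on $k$.

2. Let $Q\supseteq P^{\uparrow}$ be inductive, and let $\gamma(a)=n+1$. If
$\lh b=n$, extend $a*b$ by zeros to a sequence $\alpha$. Then
$P(\overline\alpha n)$ and $\overline\alpha n\sqsubseteq a*b$, so $Q(a*b)$. By
part 1, $Q(a)$. Thus $S_\gamma\subseteq Q$, and $Q(\nil)$ follows.

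3. The monotone case is trivial. If $P$ is decidable and $Q\supseteq P$ is
inductive, let $Q'(a)$ say that $Q(a)$ holds or a proper initial segment of
$a$ satisfies $P$. Then $P^{\uparrow}\subseteq Q'$. Deciding $P^{\uparrow}(a)$
shows that $Q'$ is inductive. Hence $Q'(\nil)$, which gives $Q(\nil)$.

4. Let $Q(a)$ say that every $\alpha$ extending $a$ has an initial segment in
$P$.
\end{proof}

Our main result is the following.

\begin{theorem}[Bar theorem]\label{thm:Bar}
Suppose that $T\vdash\forall\alpha\,\exists n\,\varphi(\alpha,n)$, where
$\varphi$ is any formula, possibly with further free set variables. Then there
is a primitive recursive $\gamma\colon\N^{*}\to\N$ such that
\begin{enumerate}
\item $\CZF\vdash\text{$\gamma$ is a neighbourhood function}$;
\item $T\vdash\text{$\gamma$ witnesses $\varphi$}$;
\item $\CZF\vdash S_\gamma\subseteq Q\wedge\Ind(Q)\imp Q(\nil)$ for every
predicate $Q$.
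\end{enumerate}
\end{theorem}

The proof occupies the next two sections.

\section{Non-standard interpretation of inductive definitions}\label{sec:NonStd}
In $\ID_1(\Omega)$, we write $\exists k\,R(\overline\Omega k)$ for
$\exists b\,[R(b)\wedge\forall i<\lh b\,G(i,b_i)]$.

\begin{proposition}\label{prop:Dialogue}
Let $R$ be a primitive recursive predicate on $\N^{*}$ which is monotone,
provably in $\CZF$. If $\ID_1(\Omega)\vdash\exists k\,R(\overline\Omega k)$,
then $\CZF$ proves that $R$ admits induction.
\end{proposition}

For the rest of the section we fix $R$ and argue in $\CZF$.

\subsection{Dialogues}
A \emph{claim} is a code of a closed numerical instance of $I(x)$ or of a
subformula of $\Op(I,x)$. Claims of the form $F_0\wedge F_1$ or $\forall xF(x)$
are \emph{conjunctive}, and those of the form $F_0\vee F_1$ or $\exists xF(x)$
are \emph{disjunctive}. Their \emph{components} are $F_0$ and $F_1$, or the
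instances $F(n)$, as appropriate. The claim $I(n)$ counts as disjunctive, with
the single component $\Op(I,n)$.

A \emph{position} is a pair $p=(a_p,\Gamma_p)$ of a finite sequence and a
finite set of claims. The sequence records the answers given so far by
$\Omega$. Write $p\le q$ if $a_p\sqsubseteq a_q$ and
$\Gamma_p\subseteq\Gamma_q$, and put
\[
p*n:=(a_p*\seq n,\Gamma_p),\qquad p+F:=(a_p,\Gamma_p\cup\{F\}).
\]
For prime sentences, whose terms are first evaluated, we use the following
terminology.
\begin{itemize}
\item Every position \emph{verifies} the true equations and \emph{refutes} the
false ones.
\item If $i<\lh{a_p}$, then $p$ verifies $G(i,j)$ when $(a_p)_i=j$, and
refutes it otherwise.
\item $p$ refutes $I(n)$ if $I(n)\in\Gamma_p$. No position verifies $I(n)$.
\end{itemize}
Both relations persist along $\le$, and no position verifies and refutes the
same sentence.

\begin{definition}
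The class of \emph{secured} positions is defined inductively. A position $p$
is secured if one of the following holds:
\begin{enumerate}
\item[(S1)] $R(a_p)$, or $p$ verifies a member of $\Gamma_p$;
\item[(S2)] $p*n$ is secured for all $n$;
\item[(S3)] for some conjunctive $F\in\Gamma_p$, the position $p+F'$ is
secured for every component $F'$ of $F$;
\item[(S4)] for some disjunctive $F\in\Gamma_p$, the position $p+F'$ is
secured for some component $F'$ of $F$.
\end{enumerate}
\end{definition}

Informally, $p$ is secured if a well-founded dialogue with $\Omega$, starting
from $a_p$, shows that $\Omega$ meets $R$ or that a claim in $\Gamma_p$ is
true.

\begin{lemma}\label{lem:Secured}
\leavevmode
\begin{enumerate}
\item If $p$ is secured, so is every $q\ge p$.
\item If every $q\ge p$ with $\lh{a_q}\ge k$ is secured, so is $p$.
\item If $(\nil,\emptyset)$ is secured, then $R$ admits induction.
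\end{enumerate}
\end{lemma}
\begin{proof}
1. We use induction on secured $p$. The condition (S1) persists, since $R$ is
monotone. In case (S2), either $q\ge p*n$ for some $n$, and the induction
hypothesis applies; or $a_q=a_p$, so that $q*n\ge p*n$ for all $n$, and we use
(S2). In cases (S3) and (S4), we have $q+F'\ge p+F'$ and use the same clause.

2. By (S2), the predicate ``$(a,\Gamma_p)$ is secured'' is inductive. Apply
Lemma \ref{lem:Basic}(1).

3. Let $Q\supseteq R$ be inductive. The class of all $p$ satisfying
$\Gamma_p=\emptyset\imp Q(a_p)$ is closed under (S1)--(S4).
\end{proof}

\subsection{The interpretation}
For each formula $F$ of $\ID_1(\Omega)$, we define a predicate $p\Vdash F$ of
$p$ and of the free variables of $F$:
\begin{align*}
p\Vdash\bot&\equiv\text{$p$ is secured},\\
p\Vdash F&\equiv\text{every $q\ge p$ which refutes $F$ is secured}
&&\text{($F$ prime)},\\
p\Vdash F\wedge F'&\equiv(p\Vdash F)\wedge(p\Vdash F'),\\
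p\Vdash F\imp F'&\equiv\forall q\ge p\,[(q\Vdash F)\imp(q\Vdash F')],\\
p\Vdash\forall xF(x)&\equiv\forall n\,(p\Vdash F(n)).
\end{align*}
Here $\neg F$ is $F\imp\bot$, and we read $F\vee F'$ as
$\neg(\neg F\wedge\neg F')$ and $\exists xF$ as $\neg\forall x\neg F$. The
recursion on $F$ takes place in the metatheory. By Lemma
\ref{lem:Secured}(1), forcing persists along $\le$, and a secured position
forces every formula. A position which verifies a prime sentence forces it.

\begin{lemma}\label{lem:Arithmetic}
Forcing is sound for classical logic with equality. Every position forces the
axioms of arithmetic, including induction for all formulas, and the axiom
for~$G$.
\end{lemma}
\begin{proof}
The clauses are those of a Kripke model in which $\bot$ implies every formula,
so intuitionistic logic is sound. If $q$ refutes a prime sentence $F$, then
$q\Vdash\neg F$. Hence $p\Vdash\neg\neg F$ implies $p\Vdash F$ for prime $F$.
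The same holds for $\bot$, and it extends to all formulas by the usual
induction over $\wedge,\imp,\forall$. So classical logic is sound.

A position forces an equation if and only if the equation is true or the
position is secured. This gives the equality axioms and the quantifier-free
axioms of arithmetic. Induction for $F$ follows from induction in $\CZF$ for
the predicate $p\Vdash F(n)$.

Suppose that $p\Vdash\forall j\,\neg G(i,j)$. Each $q\ge p$ with $\lh{a_q}>i$
verifies some $G(i,j)$ and is therefore secured. By Lemma
\ref{lem:Secured}(2), $p$ is secured. Thus $\exists j\,G(i,j)$ is forced.
Similarly, if $p$ forces $G(i,j)$ and $G(i,j')$ with $j\ne j'$, then each such
$q$ refutes one of the two. So $p$ is secured and forces $j=j'$.
\end{proof}

\begin{lemma}\label{lem:Closure}
If $F$ is a claim and $p\Vdash F$, then $p+F$ is secured. Moreover, every
position forces \eqref{eq:Closure}.
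\end{lemma}
\begin{proof}
We use induction on the formula of which $F$ is an instance. By persistence,
we may assume that $F\in\Gamma_p$, and we must show that $p$ is secured.
\medskip

\noindent$F\equiv I(n)$: The position $p$ both forces and refutes $F$.
\medskip

\noindent$F\equiv s=t$ or $G(s,t)$: Every $q\ge p$ with $a_q$ long enough
verifies or refutes $F$. It is secured by (S1) in the first case, and by
$p\Vdash F$ in the second. Apply Lemma \ref{lem:Secured}(2).
\medskip

\noindent$F$ conjunctive: The position $p$ forces each component. Apply the
induction hypothesis and (S3).
\medskip

\noindent$F\equiv F_0\vee F_1$ or $\exists xF_0(x)$: If $q\ge p$ forces a
component $F'$, then $q+F'$ is secured by the induction hypothesis, so $q$ is
secured by (S4). Thus $p$ forces the negation of every component. Since
$p\Vdash F$, it is secured.
\medskip

For \eqref{eq:Closure}, suppose that $p\Vdash\Op(I,n)$ and that $q\ge p$
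refutes $I(n)$. Then $q+\Op(I,n)$ is secured and $I(n)\in\Gamma_q$. Hence $q$
is secured by (S4).
\end{proof}

\begin{lemma}\label{lem:Least}
For each formula $\theta$, every position forces \eqref{eq:Least}.
\end{lemma}
\begin{proof}
Fix the parameters of $\theta$, and suppose that
$r\Vdash\forall x[\Op(\theta,x)\imp\theta(x)]$. For a claim $F$, let
$F^\theta$ be the result of substituting $\theta$ for $I$. Say that $q$
\emph{dominates} $p$ if $q\ge r$, $a_p\sqsubseteq a_q$, and
\[
\forall F\in\Gamma_p\,[\,F\in\Gamma_q\ \vee\ q\Vdash\neg F^\theta\,].
\]
Claims are instances of finitely many formulas, so this relation is expressed
by a single formula of $\CZF$. It persists when $q$ increases. We show by
induction on secured $p$ that every $q$ which dominates $p$ is secured.
\medskip

\noindent(S1): If $R(a_p)$, then $R(a_q)$. If $p$ verifies $F\in\Gamma_p$,
then so does $q$, and $F^\theta$ is $F$. Either $F\in\Gamma_q$ and (S1)
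applies, or $q$ forces both $F$ and $\neg F$.
\medskip

\noindent(S2): If $a_q\ne a_p$, then $q$ dominates some $p*n$. Otherwise $q*n$
dominates $p*n$ for all $n$, and we apply (S2).
\medskip

\noindent(S3) or (S4), with $F\in\Gamma_q$: The position $q+F'$ dominates
$p+F'$ for each component $F'$. Apply the induction hypothesis and the same
clause.
\medskip

\noindent(S3), with $q\Vdash\neg F^\theta$: Let $F'$ be a component of $F$.
Every $q'\ge q$ which forces $\neg(F')^\theta$ dominates $p+F'$, and so is
secured. Thus $q\Vdash\neg\neg(F')^\theta$, and $q\Vdash(F')^\theta$ by Lemma
\ref{lem:Arithmetic}. As $F'$ was arbitrary, $q\Vdash F^\theta$. Hence $q$ is
secured.
\medskip

\noindent(S4), with $q\Vdash\neg F^\theta$: Let $F'$ be the component used in
the clause. Then $q\Vdash(F')^\theta\imp F^\theta$. If $F$ is $I(n)$, this
holds because $q\ge r$; otherwise it holds by logic. So
$q\Vdash\neg(F')^\theta$, and $q$ dominates $p+F'$. The induction hypothesis
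applies.
\medskip

Now let $p\ge r$ force $I(n)$. Then $p+I(n)$ is secured, and it is dominated
by every $q\ge p$ which forces $\neg\theta(n)$. Hence
$p\Vdash\neg\neg\theta(n)$, and so $p\Vdash\theta(n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Dialogue}]
Suppose that $p\Vdash R(b)\wedge\forall i<\lh b\,G(i,b_i)$. We show that $p$
is secured. This is clear if $R(b)$ is false. If $R(b)$ is true, consider
$q\ge p$ with $\lh{a_q}\ge\lh b$. Either $b\sqsubseteq a_q$, so that $R(a_q)$,
or $q$ refutes some $G(i,b_i)$ with $i<\lh b$. In both cases $q$ is secured,
and Lemma \ref{lem:Secured}(2) applies.

Thus $(\nil,\emptyset)$ forces $\neg\exists k\,R(\overline\Omega k)$. By
Lemmas \ref{lem:Arithmetic}--\ref{lem:Least}, applied to the given derivation,
it also forces $\exists k\,R(\overline\Omega k)$. So it is secured, and we
conclude by Lemma \ref{lem:Secured}(3).
\end{proof}

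\section{Proof of bar theorem}\label{sec:Proof}
We use two realizability interpretations of set theory. The first supplies the
neighbourhood function. The second supplies the hypothesis of Proposition
\ref{prop:Dialogue}.

By a \emph{pca} we mean a partial combinatory algebra with pairing $(d,e)$,
projections $(e)_0,(e)_1$, numerals $\num n$, and combinators for successor,
predecessor and numerical cases. We freely use $\lambda$-abstraction and the
recursion theorem \cite{vanOosten}. An assertion about the value of a term
includes that the term is defined. An element is \emph{computed from} some
others if it is obtained by applying to them a fixed term built from the
combinators. An element $t$ \emph{computes} $\xi\colon\N\to\N$ if
$t\,\num n=\num{\xi(n)}$ for all $n$.

The pca $K^\alpha$ has carrier $\N$ and application $e\,n\simeq\{e\}^\alpha(n)$,
that is, computation with oracle $\alpha$. We take $\num n=n$ and a bijective
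pairing. The combinators, and an element computing $\alpha$, have indices
which do not depend on $\alpha$.

\subsection{Standard interpretation}\label{sec:Truth}
We recall realizability with truth from \cite[Section 4]{FNR}. Let $A$ be any
pca whose carrier and application are sets. A \emph{name} is, inductively, a
pair $u=\seq{u^\circ,u^{*}}$, where $u^{*}$ is a set of pairs $\seq{d,w}$ with
$d\in A$, $w$ a name and $w^\circ\in u^\circ$. We call such a $w$ a
\emph{member of $u$ with index $d$}. For a formula $\varphi$ with names as
parameters, $\varphi^\circ$ results from replacing each $u$ by $u^\circ$.

The relation $e\rt\varphi$ has the following clauses for prime formulas:
\begin{align*}
e\rt u\in v\equiv{}&u^\circ\in v^\circ\wedge
 \exists w\,[\seq{(e)_0,w}\in v^{*}\wedge(e)_1\rt u=w],\\
e\rt u=v\equiv{}&u^\circ=v^\circ\wedge
 \forall\seq{d,w}\in u^{*}\,[(ed)_0\rt w\in v]\\
 &\wedge\forall\seq{d,w}\in v^{*}\,[(ed)_1\rt w\in u].
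\end{align*}
The connectives are treated as in Kleene's realizability. A bounded quantifier
ranges over members, and the realizer receives or supplies the index. An
unbounded quantifier ranges over all names and leaves the realizer unchanged.
The clauses for negation, implication and bounded universal quantification
also require $\varphi^\circ$ to hold.

The name $\dot n$ has $\dot n^\circ=n$ and members $\dot m$ with index
$\num m$, for $m<n$. The constant $\N$ is interpreted by the name $\dot\N$,
which has $\dot\N^\circ=\N$ and members $\dot n$ with index $\num n$.

\begin{theorem}[{\cite[Section 4]{FNR}}]\label{thm:Truth}
Let $A$ be an arbitrary pca as above, treated as a parameter.
\begin{enumerate}
\item $\CZF$ proves that every set is $u^\circ$ for some name $u$, and that
$e\rt\varphi$ implies $\varphi^\circ$.
\item If $T$ proves a sentence $\varphi$, then there is a closed term $t$,
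built from the combinators, such that $T$ proves $t\rt\varphi$.
\end{enumerate}
\end{theorem}

\subsection{Interpretation by trees}\label{sec:Trees}
This construction is used again in Section \ref{sec:Strength}, so we let $U$
be either $\ID_1(\Omega)$ or $\ID_2$. We argue in $U$. Let $A\subseteq\N$ be a
pca with bijective pairing. We assume that its carrier and operations are
arithmetical in $\Omega$ in the first case, and in a first level predicate in
the second. In this subsection, lower case letters other than $m,n$ range over
$A$.

Introduce the codes
\[
\nat=(\num0,\num0),\quad\fin_n=(\num1,\num n),\quad
\pi(s,f)=(\num2,(s,f)),\quad\sigma(s,f)=(\num3,(s,f)).
\]

\begin{lemma}\label{lem:Universe}
There are predicates $\Ty$, $\el$ and $V$ with the following properties.
\begin{enumerate}
\item $\nat$ and $\fin_n$ are in $\Ty$. Their $\el$-elements are all numerals
and the numerals below $n$, respectively.
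\item If $s\in\Ty$ and $fx\in\Ty$ for all $x\el s$, then $\pi(s,f)$ and
$\sigma(s,f)$ are in $\Ty$, and
\begin{align*}
g\el\pi(s,f)&\leftrightarrow\forall x\el s\,(gx\el fx),\\
z\el\sigma(s,f)&\leftrightarrow(z)_0\el s\wedge(z)_1\el f(z)_0.
\end{align*}
\item $V$ is the least predicate which contains $(s,f)$ whenever $s\in\Ty$ and
it contains $fx$ for all $x\el s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define $\Ty$, $\el$, $V$ and an auxiliary relation $\nel$ by a simultaneous
positive induction, which is of the second level if $U$ is $\ID_2$. For $\nat$
and $\fin_n$, take the clauses in part 1, and let $\nel$ be the complement of
$\el$. The other clauses are
\begin{align*}
\pi(s,f),\sigma(s,f)\in\Ty&\quad\text{if}\quad
 s\in\Ty\wedge\forall x\,(x\nel s\vee fx\in\Ty),\\
g\el\pi(s,f)&\quad\text{if}\quad\forall x\,(x\nel s\vee gx\el fx),\\
g\nel\pi(s,f)&\quad\text{if}\quad
 \exists x\,[x\el s\wedge(gx\text{ is undefined}\vee gx\nel fx)],\\
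z\el\sigma(s,f)&\quad\text{if}\quad(z)_0\el s\wedge(z)_1\el f(z)_0,\\
z\nel\sigma(s,f)&\quad\text{if}\quad(z)_0\nel s\vee(z)_1\nel f(z)_0,\\
(s,f)\in V&\quad\text{if}\quad
 s\in\Ty\wedge\forall x\,(x\nel s\vee fx\in V).
\end{align*}
The least closed predicates form a fixed point, and the codes are distinct, so
each clause is an equivalence. By induction on $\Ty$ and classical logic,
$x\nel s\leftrightarrow\neg(x\el s)$ for all $s\in\Ty$ and all $x$.
Substituting this in the clauses gives the three properties.
\end{proof}

The elements of $V$ are called \emph{trees}. For $u=(s,f)\in V$, put
$\ix(u)=s$, and call $u[i]=fi$ the \emph{member of $u$ with index $i$}. We
write $i\el u$ for $i\el\ix(u)$, and $\{t\mid i\el s\}$ for
$(s,\lambda i.t)$. We also write $\prod_{i\el s}t$ for $\pi(s,\lambda i.t)$,
and similarly use $\sum$ and $\times$ for $\sigma$. By the recursion theorem,
choose $\eq$ with
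\[
\eq\,u\,v\simeq
\Bigl(\prod_{i\el u}\sum_{j\el v}\eq\,u[i]\,v[j]\Bigr)\times
\Bigl(\prod_{j\el v}\sum_{i\el u}\eq\,u[i]\,v[j]\Bigr).
\]
By induction on $u$, we have $\eq\,u\,v\in\Ty$ for all $u,v\in V$. For formulas
with trees as parameters, define $e\rz\varphi$ by Kleene's clauses for the
connectives and
\begin{align*}
e\rz u=v&\equiv e\el\eq\,u\,v,\\
e\rz u\in v&\equiv(e)_0\el v\wedge(e)_1\rz u=v[(e)_0],\\
e\rz\forall x\in u\,\varphi(x)&\equiv\forall i\el u\,(ei\rz\varphi(u[i])),\\
e\rz\exists x\in u\,\varphi(x)&\equiv(e)_0\el u\wedge(e)_1\rz\varphi(u[(e)_0]),\\
e\rz\forall x\,\varphi(x)&\equiv\forall u\in V\,(eu\rz\varphi(u)),\\
e\rz\exists x\,\varphi(x)&\equiv(e)_0\in V\wedge(e)_1\rz\varphi((e)_0).
\end{align*}
The realizers of a bounded formula $\varphi$ are exactly the $\el$-elements of
a code $\lVert\varphi\rVert\in\Ty$ computed from its parameters. This follows
by induction on $\varphi$, using $\fin_0$ for $\bot$ and a sum over $\fin_2$
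for $\vee$.

The recursion theorem gives trees $\dot n=\{\dot m\mid\num m\el\fin_n\}$,
computed from $\num n$. We interpret $\N$ by
$\dot\N=\{\dot n\mid\num n\el\nat\}$. By induction on $\max(m,n)$, the formula
$\dot m=\dot n$ is realizable only if $m=n$.

Call $A$ \emph{embeddable} if there is $\iota\in A$ such that $\iota x\in V$
for all $x$, and the formula $\iota x=\iota y$ is realizable only if $x$ and
$y$ are the same element. The pca $K^\Omega$ is embeddable, by
$n\mapsto\dot n$.

\begin{proposition}\label{prop:Trees}
Suppose that $A$ is embeddable, provably in $U$. If $\CZF^{*}$ proves a
sentence, then $U$ proves that it has a realizer.
\end{proposition}
\begin{proof}
This is Aczel's argument \cite{Aczel78,Aczel82}. We list the witnesses, to
show that it uses only Lemma \ref{lem:Universe}.

Intuitionistic logic is realized as usual. Reflexivity is realized by $h$ with
$hu\simeq(\lambda i.(i,h\,u[i]),\lambda i.(i,h\,u[i]))$, by induction on $V$.
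Symmetry and transitivity are realized by similar recursions, which exchange
and compose the maps between indices. The other equality axioms follow by
induction on formulas, and they give the equivalence of the bounded
quantifiers with their usual definitions. Extensionality follows from symmetry
and the definition of $\eq$.
\medskip

\noindent\emph{Pairing}: Take the tree with index code $\fin_2$ and members
$u,v$. Iterating this gives a tree $\seq{u,v}$ for the ordered pair.
\medskip

\noindent\emph{Union}: Take
$\{u[(z)_0][(z)_1]\mid z\el\sum_{i\el u}\ix(u[i])\}$.
\medskip

\noindent\emph{Infinity}: Take $\dot\N$. The tree $\dot0$ has no members. For
$m=n+1$, the members of $\dot m$ are those of $\dot n$ together with $\dot n$,
and the index tells us which case holds.
\medskip

\noindent\emph{Bounded Separation}: Take
$\{u[(z)_0]\mid z\el\sum_{i\el u}\lVert\varphi(u[i])\rVert\}$.
\medskip

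\noindent\emph{Strong Collection}: If
$e\rz\forall x\in u\,\exists y\,\varphi$, take $\{(ei)_0\mid i\el u\}$. Both
halves of the conclusion are realized by $\lambda i.(i,(ei)_1)$.
\medskip

\noindent\emph{Subset Collection}: Given $u,v$, take
$\{\{v[gi]\mid i\el u\}\mid g\el\prod_{i\el u}\ix(v)\}$. If
$e\rz\forall x\in u\,\exists y\in v\,\varphi$, use the member with index
$\lambda i.(ei)_0$ and argue as for Strong Collection.
\medskip

\noindent\emph{Set Induction}: If $e$ realizes the premise, choose $h$ with
$hu\simeq e\,u\,(\lambda i.h\,u[i])$. It realizes the conclusion by Lemma
\ref{lem:Universe}(3).
\medskip

\noindent\emph{RDC}: Iterating the realizer of the premise from the given
$u_0$, we compute from $\num n$ a tree $u_n$ and realizers of $\psi(u_n)$ and
$\varphi(u_n,u_{n+1})$. Take $\{\seq{\dot n,u_n}\mid\num n\el\nat\}$.
Single-valuedness is realized using reflexivity, because $\dot m=\dot n$ is
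realizable only if $m=n$.
\medskip

\noindent\emph{PAx}: Given $u$, put $u'=\{\iota i\mid i\el u\}$. If $fi\in V$
for all $i\el u$, then, as for RDC, $\{\seq{\iota i,fi}\mid i\el u\}$ is
realized to be a function on $u'$. With $fi=u[i]$, it is a surjection onto
$u$. With $fi=(ei)_0$, where $e\rz\forall x\in u'\,\exists y\,\varphi$, it is
a choice function for $\varphi$.
\medskip

\noindent\emph{MP}: If $\neg\neg\exists n\in\N\,\varphi(n)$ is realizable,
then some $\varphi(\dot n)$ is realizable, as $U$ is classical. We find such
an $n$, with a realizer, by a search using the realizer of decidability.
\end{proof}

\subsection{Sequences in the two interpretations}
It is convenient to represent $\alpha$ by the set
$B_\alpha=\{\overline\alpha k\mid k\in\N\}$. Let $\Path(B)$ say that
$B\subseteq\N$, that $B$ contains a sequence of each length, and that any two
elements of $B$ are comparable under $\sqsubseteq$. $\CZF$ proves that
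$\alpha\mapsto B_\alpha$ is a bijection between $\Baire$ and the paths. When
realizing a formula, we therefore replace its variables over $\Baire$ by
variables over paths.

If $t\in A$ computes $\xi$, let $\dot\xi$ be the name or tree whose member
with index $\num k$ is $\dot b$, where $b=\overline\xi k$. As a name, it has
$\dot\xi^\circ=B_\xi$. As a tree, it has index code $\nat$ and is computed
from $t$. Different choices of $t$ give trees with the same members, and their
equality is realized uniformly.

\begin{lemma}\label{lem:Paths}
The following hold for $\rt$ in $\CZF$, and for $\rz$ in $U$. In the second
case the trees involved count among the inputs of a computation.
\begin{enumerate}
\item For a primitive recursive predicate $R$, the formula
$R(\dot n_1,\dots,\dot n_k)$ is realizable if and only if $R(n_1,\dots,n_k)$.
A realizer is then computed from $\num{n_1},\dots,\num{n_k}$.
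\item If $t$ computes $\xi$, a realizer of $\Path(\dot\xi)$ is computed from
$t$. The formula $\dot b\in\dot\xi$ is realizable if and only if $b$ is an
initial segment of $\xi$, and a realizer is then computed from $\num b$.
\item From a realizer of $\Path(u)$, one computes an element which computes
some $\xi$, together with a realizer of $u=\dot\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By induction on the definition of a primitive recursive function $f$, we
compute a realizer of $f(\dot n_1,\dots,\dot n_k)=\dot m$ for the correct value
$m$. For the initial functions, use reflexivity and the description of the
members of $\dot m$. For composition and primitive recursion, $\CZF$ proves
the implication which yields the required equation from the preceding ones; we
apply, or iterate, a realizer of that implication. No incorrect equation is
realizable, since $f$ is provably single-valued and $\dot m=\dot n$ is
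realizable only if $m=n$.

2. This follows from part 1 and the description of the members of $\dot\xi$.
The truth conditions in $\rt$ hold because $B_\xi$ is a path.

3. $\CZF$ proves that $\Path(B)$ implies
$\forall k\in\N\,\exists b\in\N\,(b\in B\wedge\lh b=k)$. So for each $k$ we
compute a sequence $b$ and a realizer of $\dot b\in u$. By part 1, this
sequence has length $k$, and the sequences so obtained are pairwise
comparable. They are therefore the initial segments of a function $\xi$ which
we can compute, and we have a realizer of $\dot\xi\subseteq u$. Finally,
$\CZF$ proves that a path contained in another path is equal to it.
\end{proof}

\begin{proposition}\label{prop:Program}
If $T\vdash\forall\alpha\,\exists\beta\,\varphi(\alpha,\beta)$, where
$\varphi$ may have further free variables, then there is a number $e$ such
that
\[
T\vdash\forall\alpha\,[\{e\}^\alpha\text{ is total}\wedge
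\varphi(\alpha,\{e\}^\alpha)].
\]
\end{proposition}
\begin{proof}
Let $t$ be the term given by Theorem \ref{thm:Truth}(2) for the universal
closure of the hypothesis. Argue in $T$. Fix $\alpha$ and values of the other
variables, and use the pca $K^\alpha$. Take names for those values;
instantiating an unbounded quantifier does not change the realizer.

Apply $t$ to the realizer of $\Path(\dot\alpha)$ from Lemma
\ref{lem:Paths}(2). The result realizes $\Path(u)\wedge\varphi(\dot\alpha,u)$
for some name $u$. Lemma \ref{lem:Paths}(3) yields an element computing a
function $\beta$ for which $u=\dot\beta$ is realizable. By Theorem
\ref{thm:Truth}(1), we have $u^\circ=B_\beta$ and $\varphi(\alpha,\beta)$.

The element computing $\beta$ is the value of a fixed term, built from the
combinators and the index which computes $\alpha$. None of these indices
depends on $\alpha$ or on the other variables. Let $e$ be the oracle program
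which evaluates this term and applies the result to its input.
\end{proof}

\begin{proposition}\label{prop:RecursiveBar}
Let $R$ be primitive recursive and, provably in $\CZF$, monotone. If
$\CZF^{*}$ proves that $R$ is a bar, then $\CZF$ proves that $R$ admits
induction.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:Trees} with $U=\ID_1(\Omega)$ and $A=K^\Omega$ to
the sentence
\[
\forall B\,[\Path(B)\imp\exists b\in\N\,(b\in B\wedge R(b))].
\]
Instantiate $B$ with $\dot\Omega$. By Lemma \ref{lem:Paths}(1) and (2),
$\ID_1(\Omega)$ proves $\exists k\,R(\overline\Omega k)$. Now use Proposition
\ref{prop:Dialogue}.
\end{proof}

Let $\mathrm{run}(e,i,a)$ be $n+1$ if the program $e$, with input $i$ and
oracle $a$, halts with output $n$ within $\lh a$ steps and asks only about
arguments below $\lh a$. Otherwise let it be $0$. This function is primitive
recursive, and a positive value is unchanged when $a$ is extended.

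\begin{proof}[Proof of Theorem \ref{thm:Bar}]
Apply Proposition \ref{prop:Program} to $\varphi(\alpha,\beta(0))$ to obtain
$e$, and put $\gamma(a)=\mathrm{run}(e,0,a)$. Then $T$ proves that $S_\gamma$
is a bar and that $\gamma$ witnesses $\varphi$. By Proposition
\ref{prop:RecursiveBar}, $\CZF$ proves that $S_\gamma$ admits induction. By
Lemma \ref{lem:Basic}(4), it also proves that $\gamma$ is a neighbourhood
function.
\end{proof}

\section{Applications}\label{sec:Applications}

\subsection{Closure under the rule of bar induction}
\begin{theorem}\label{thm:Rule}
Let $P_\beta(a)$ be a formula, possibly with further free set variables, such
that
$T\vdash\forall\beta\,\forall\alpha\,\exists n\,P_\beta(\overline\alpha n)$.
Then, for every predicate $Q$,
\[
T\vdash\forall\beta\,[\text{$P_\beta$ is monotone or decidable}\wedge
P_\beta\subseteq Q\wedge\Ind(Q)\imp Q(\nil)].
\]
In particular, $\CZF$ is closed under the rules of monotone and decidable bar
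induction.
\end{theorem}
\begin{proof}
Code the pair $\beta,\alpha$ by the sequence
$\beta(0),\alpha(0),\beta(1),\alpha(1),\dots$, and let $\gamma$ be given by
Theorem \ref{thm:Bar}. Argue in $T$, and fix $\beta$. For $a$ of length $k$,
put
\[
a^\beta=\seq{\beta(0),a_0,\dots,\beta(k-1),a_{k-1}},\qquad
\delta(a)=\gamma(a^\beta).
\]
Then $\delta$ is a neighbourhood function which witnesses
$P_\beta(\overline\alpha n)$. By Lemma \ref{lem:Basic}(2) and (3), it suffices
to show that $S_\delta$ admits induction.

Let $Q\supseteq S_\delta$ be inductive, and put
$Q'(c)\equiv\forall a\,[c\sqsubseteq a^\beta\imp Q(a)]$. Then
$S_\gamma\subseteq Q'$. Suppose that $Q'(c*\seq n)$ for all $n$, and let
$c\sqsubseteq a^\beta$. For each $m$, the sequence $(a*\seq m)^\beta$ extends
some $c*\seq n$, so $Q(a*\seq m)$. Hence $Q(a)$. Thus $Q'$ is inductive, so
$Q'(\nil)$ holds, and this gives $Q(\nil)$.
\end{proof}

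Let $\BID$ and $\BIM$ be the axiom schemas saying that every decidable bar,
respectively every monotone bar, admits induction.

\begin{remark}
The parameter $\beta$ cannot be replaced by a parameter $F\colon\Baire\to\N$.
Indeed, $\CZF$ proves that
$P_F(a)\equiv\exists\alpha\,(\overline\alpha(F\alpha)\sqsubseteq a)$ is a
monotone bar for every $F$. If $P$ is a decidable bar and $F\alpha$ is the
least $n$ with $P(\overline\alpha n)$, then $P_F$ is $P^{\uparrow}$. So the
extended rule would make $\BID$ provable in $\CZF$. But $\CZF+\BID$ proves the
consistency of $\CZF$ \cite{RathjenNote}.
\end{remark}

\subsection{Closure under the rule of continuous choice}
For a neighbourhood function $\gamma$ with $\gamma(\nil)=0$, let
$\gamma|\alpha$ be the unique $\beta$ such that
$\forall i\,\exists k\,\gamma(\seq i*\overline\alpha k)=\beta(i)+1$.

\begin{theorem}
If $T\vdash\forall\alpha\,\exists\beta\,\varphi(\alpha,\beta)$, then there is
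a primitive recursive $\gamma$ with $\gamma(\nil)=0$ such that
\begin{enumerate}
\item $\CZF$ proves that $\gamma$ is a neighbourhood function and that
$S_\gamma$ admits induction;
\item $T\vdash\forall\alpha\,\varphi(\alpha,\gamma|\alpha)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $e$ from Proposition \ref{prop:Program}, and put $\gamma(\nil)=0$ and
$\gamma(\seq i*a)=\mathrm{run}(e,i,a)$. Then $T$ proves that $S_\gamma$ is a
bar and that $\gamma|\alpha=\{e\}^\alpha$. Apply Proposition
\ref{prop:RecursiveBar} and Lemma \ref{lem:Basic}(4).
\end{proof}

\subsection{The strength of the axiom of bar induction}\label{sec:Strength}
The schema $\CC$ of \emph{continuous choice} says that if
$\forall\alpha\exists\beta\,\varphi(\alpha,\beta)$, then
$\forall\alpha\,\varphi(\alpha,\gamma|\alpha)$ for some neighbourhood function
$\gamma$ with $\gamma(\nil)=0$. By Lemma \ref{lem:Basic}(3), $\BIM$ implies
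$\BID$.

\begin{theorem}\label{thm:Strength}
The theories $\CZF+\BID$, $\CZF^{*}+\BIM+\CC$ and $\ID_2$ prove the same
$\Pi^0_2$ sentences.
\end{theorem}

For the upper bound, we run Section \ref{sec:Trees} over a countable family of
functions which detects all ill-founded trees. The next lemma is the familiar
construction of a countable $\beta$-model \cite[Section VII.2]{Simpson},
arranged for $\ID_2$. A function is \emph{definable} if its graph is given by
a formula of the full language of $\ID_2$, with parameters. Statements about
definable functions are schemas.

\begin{lemma}[$\ID_2$]\label{lem:Model}
There is a family $M=\{X_i\mid i\in\N\}$ of functions, arithmetical in a first
level predicate, with the following property. If a $\Pi^0_1$ condition with
parameters in $M$ is satisfied by a definable function, then it is satisfied
by a member of $M$.
\end{lemma}
\begin{proof}
Identify a $\Pi^0_1$ condition $C$ with an oracle program; a function
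satisfies $C$ if the program does not halt with that oracle. Let $W$ be the
least predicate which contains $(C,a)$ whenever $\mathrm{run}(C,0,a)>0$ or it
contains $(C,a*\seq n)$ for all $n$. Call $C$ \emph{consistent} if
$(C,\nil)\notin W$. In that case the leftmost path outside $W$ satisfies $C$;
call it the \emph{leftmost solution}. Conversely, suppose that a definable $f$
satisfies $C$. Induction on $W$ shows that $(C,a)\in W$ holds for no initial
segment $a$ of $f$, so $C$ is consistent.

View a function $X$ as a sequence of columns $X_i(j)=X((i,j))$, using a
pairing with $(i,j)\ge i$. Fix a primitive recursive list of conditions $D_k$
on $X$ such that $D_k$ involves only $X_0,\dots,X_k$, and such that each
$\Pi^0_1$ condition $D(X_0,\dots,X_{m-1},\xi)$ occurs, with $X_k$ in place of
$\xi$, as $D_k$ for some $k\ge m$.

Let $C_0$ be the trivial condition. Let $C_k'$ be $C_k\wedge D_k$ if this is
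consistent, and $C_k$ otherwise. Let $x_k$ be the value at $k$ of the leftmost
solution of $C_k'$, and let $C_{k+1}$ be $C_k'\wedge X(k)=x_k$. By induction,
all $C_k$ are consistent. The function $X(k)=x_k$ is arithmetical in $W$. It
satisfies each $C_k$, because each of its initial segments is an initial
segment of a solution of $C_k$. Let $M$ consist of its columns.

Suppose that a definable $f$ satisfies $D(X_0,\dots,X_{m-1},\xi)$, and take
$k$ as above. The condition $C_k$ does not involve column $k$. Replacing that
column of $X$ by $f$ therefore gives a definable solution of $C_k\wedge D_k$.
So this condition is consistent, and $X$ satisfies $D_k$.
\end{proof}

If a total function is computable from finitely many members of $M$, then it
is the only solution of a $\Pi^0_1$ condition with these parameters, and so it
belongs to $M$. Hence $M$ is a sub-pca of Kleene's second algebra
\cite{vanOosten}. Its application is
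\[
(g\xi)(i)=g(\seq i*\overline\xi k)-1,
\quad\text{where $k$ is least with $g(\seq i*\overline\xi k)>0$},
\]
and $g\xi$ is defined if such a $k$ exists for every $i$. Pairing is
interleaving, and the numerals are the constant functions. We represent each
member of $M$ by its least index, so that Section \ref{sec:Trees} applies with
$U=\ID_2$.

There are recursive elements which turn $\xi\in M$ into an element computing
$\xi$, and any element computing $\xi$ into $\xi$ itself. We count these among
the combinators. By Lemma \ref{lem:Paths}(2), the map $\xi\mapsto\dot\xi$
shows that $M$ is embeddable.

\begin{lemma}[$\ID_2$]\label{lem:Brouwer}
Every instance of $\CC$ and of $\BIM$ has a realizer in the interpretation by
trees over $M$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Paths}(2) and (3), a quantifier over paths may be treated as
a quantifier over the trees $\dot\xi$, in which the realizer receives or
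supplies $\xi\in M$. A $\Pi^0_2$ statement about paths $B_1,\dots,B_m$ can be
written as
\[
\forall i\,\exists b_1\in B_1\cdots\exists b_m\in B_m\,R(i,b_1,\dots,b_m)
\]
with $R$ primitive recursive. By Lemma \ref{lem:Paths}(1) and (2), such a
statement about members of $M$ is realizable if and only if it is true, and a
realizer is then obtained uniformly by search.
\medskip

\noindent$\CC$: From a realizer of the premise, we compute $g,h\in M$ such
that for every $\xi\in M$ the function $\eta=g\xi$ is defined and
$h\xi\rz\varphi(\dot\xi,\dot\eta)$. Put $\gamma(\nil)=0$. Let
$\gamma(\seq i*a)$ be $g(\seq i*b)$ for the shortest $b\sqsubseteq a$ which
makes this value positive, and $0$ if there is none. Then $\gamma$ is obtained
from $g$ by a fixed recursive operation, and its positive values are stable
under extension. Every $\xi\in M$ has an initial segment in $S_\gamma$,
because $g$ applied to the tail of $\xi$ is defined. Also $\gamma|\xi=g\xi$.
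For fixed $\xi$, these are true $\Pi^0_2$ statements about $\gamma$, $\xi$ and
$g\xi$. Their realizers, together with $h$, give a realizer of the conclusion.
\medskip

\noindent$\BIM$: Given a bar $P$, apply $\CC$ to
$P(\overline\alpha(\beta(0)))$ and restrict the resulting function to
sequences $\seq0*a$. This gives a neighbourhood function witnessing
$P(\overline\alpha n)$. By Lemma \ref{lem:Basic}(2) and (3), it therefore
suffices to realize the schema saying that $S_\gamma$ admits induction for
every neighbourhood function $\gamma$.

So let $\gamma\in M$, and suppose that we have realizers of ``$S_{\dot\gamma}$
is a bar'', $S_{\dot\gamma}\subseteq Q$ and $\Ind(Q)$. The first shows that
every $\xi\in M$ has an initial segment in $S_\gamma$. From the other two, we
compute $d,e$ such that
\begin{itemize}
\item $d\,\num a\rz Q(\dot a)$ whenever $\gamma(a)>0$;
\item $e\,\num a\,g\rz Q(\dot a)$ whenever, for all $n$, we have
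$g\,\num n\rz Q(\dot b)$ with $b=a*\seq n$.
\end{itemize}
By the recursion theorem, compute $h$ with
\[
h\,\num a\simeq
\begin{cases}
d\,\num a&\text{if $\gamma(a)>0$},\\
e\,\num a\,(\lambda\num n.\,h\,\num{a*\seq n})&\text{otherwise}.
\end{cases}
\]
Call $a$ \emph{good} if $h\,\num a\rz Q(\dot a)$. The good sequences form an
inductive predicate which contains $S_\gamma$. Suppose that $\nil$ is not
good. Define $f(k)$ to be the least $n$ such that $\overline fk*\seq n$ is not
good. Then $f$ is a definable function and
$\forall k\,\gamma(\overline fk)=0$. By Lemma \ref{lem:Model}, some $\xi\in M$
satisfies the same condition, a contradiction. Hence $\nil$ is good, and
$h\,\num{\nil}$ is the required realizer.
\end{proof}

For the lower bound, let $\ID_2^{i,\mathrm{acc}}$ be Heyting arithmetic with
two levels of accessibility predicates. The first level consists of the
accessible parts of primitive recursive relations. The second consists of the
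accessible parts of relations arithmetical in the first level. Induction is
available for all formulas. We use the known theorem that every $\Pi^0_2$
sentence provable in $\ID_2$ is provable in $\ID_2^{i,\mathrm{acc}}$; see
\cite{BP,BFPS} and \cite[Section 6]{AT}.

\begin{proof}[Proof of Theorem \ref{thm:Strength}]
The first theory is contained in the second. If the second proves a $\Pi^0_2$
sentence, then $\ID_2$ proves that it is realizable over $M$, by Proposition
\ref{prop:Trees} and Lemma \ref{lem:Brouwer}. By Lemma \ref{lem:Paths}(1),
$\ID_2$ proves the sentence itself.

It remains to interpret $\ID_2^{i,\mathrm{acc}}$ in $\CZF+\BID$, leaving
arithmetic unchanged. Let $\prec$ be primitive recursive, and let
$\mathit{Acc}$ be the least class which contains $n$ whenever it contains all
$m\prec n$. By Bounded Separation, we have a set
\[
Z=\{n\in\N\mid\forall\alpha\in\Baire\,
[\alpha(0)=n\imp\exists k\,\neg(\alpha(k+1)\prec\alpha(k))]\}.
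\]
Since $\prec$ is decidable, induction on $\mathit{Acc}$ gives
$\mathit{Acc}\subseteq Z$. Conversely, let $n\in Z$. Then ``$\seq n*a$ is not
$\prec$-descending'' is a decidable bar. It is contained in the inductive
predicate ``if $\seq n*a$ is $\prec$-descending, then its last entry is in
$\mathit{Acc}$''. By $\BID$, we get $n\in\mathit{Acc}$.

Thus the first level predicates are sets, and they satisfy induction for all
formulas. Every relation arithmetical in them is also a set. Its accessible
part therefore exists as an inductively defined class, which interprets the
second level.
\end{proof}

\begin{remark}
The lower bound applies $\BID$ to a predicate $Q$ which is not given as a set.
If bar induction is postulated only for sets $Q$, the upper bound still
applies, but we have not determined the exact strength of that variant.
\end{remark}

\end{document}
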